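\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{THEOREM}{Theorem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SML}{\Sigma\Pi\Sigma_{\{\sqcup_j X_j\}}}

\title{Reconstruction of Low-Rank Tensors:\\ The Exponent is Quadratic in the Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the cost of finding an optimal decomposition of a tensor grows with its rank $k$. Equivalently, we study proper learning of set-multilinear depth-$3$ circuits with top fan-in $k$. We prove two results.
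\begin{enumerate}
\item \emph{An algorithm.} Given black-box access to a tensor of rank at most $k$, with any number of dimensions and side lengths summing to $n$, an optimal decomposition can be found deterministically in time $2^{O(k^2)}\poly(n)$ over $\R$ and $\C$, and in time $q^{O(k^2)}\poly(n)$ over every finite field $\F_q$.
\item \emph{A nearly matching hardness result.} Over every field, satisfiability of a $3$-CNF formula with $M$ clauses reduces to deciding whether a $k\times k\times k$ tensor has rank at most $k$, where $k=M^{1/2+o(1)}$. Time $2^{O(k^{2-\varepsilon})}$ is therefore impossible unless satisfiability has algorithms with running time $2^{M^{1-\Omega(1)}}$.
\end{enumerate}
The best previous algorithm over $\R$ and $\C$, due to Bhargava and Shringi, runs in time $2^{k^{O(1)}}\poly(n)$, and the known conditional lower bounds had an exponent at most linear in $k$. Under the above hypothesis on satisfiability, our results place the threshold for polynomial-time decomposition at rank $(\log n)^{1/2+o(1)}$.
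\end{abstract}

\section{Introduction}

In the \emph{reconstruction} problem, an algorithm may evaluate an unknown polynomial at points of its choice and must produce an arithmetic circuit for it. The polynomial is promised to have a circuit from some class, and the algorithm is a \emph{proper learner} if its output lies in that class too. This paper concerns a class for which proper learning is the same problem as tensor decomposition.

\paragraph{The Circuit Class.}
Let $X=\sqcup_{j\in[d]}X_j$ be a known partition of $n$ variables into nonempty \emph{parts}, so that $d\le n$. A \emph{set-multilinear depth-$3$ circuit} with top fan-in $k$, or $\SML(k)$ circuit, is an expression
\[
f=\sum_{i=1}^k w_i\prod_{j=1}^d\ell_{i,j}(X_j),
\]
where the $w_i$ are scalars from a field $\F$ and the $\ell_{i,j}$ are linear forms. We call the $k$ summands \emph{gates}. The circuit is \emph{optimal} if no circuit of this form computes $f$ with fewer gates.

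\subsection{Connection to the Tensor Rank Problem}

The coefficients of $f$ form a $d$-dimensional tensor with side lengths $|X_1|,\dots,|X_d|$, and each gate is a tensor of rank at most one. The number of gates in an optimal circuit is thus the tensor rank, which we denote by $\rank(f)$.

Computing the rank is NP-hard \cite{Has90}. Bhargava, Saraf and Volkovich \cite[Theorem 1.1]{BSV21} showed that for constant $k$ an optimal circuit can nevertheless be learned in polynomial time. Their running time is $\poly(d^{k^3},k^{k^{k^{10}}},n)$. Peleg, Shpilka and Volk \cite{PSV24} removed $k$ from the exponent of $d$, and raised the following question.

\medskip\noindent{\bf Question:} How large can the rank be before decomposition becomes intractable?\medskip

Bhargava and Shringi \cite{BS25} obtained time $2^{k^{O(1)}}\poly(n)$ over $\R$ and $\C$. This is polynomial for $k\le(\log n)^{1/C}$, for some constant $C$. They also observed that polynomial time for $k=\omega(\log n)$ would contradict the Exponential Time Hypothesis. We improve both ends of this range, and they meet at $\sqrt{\log n}$.

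\begin{THEOREM}[Informal]
A tensor of rank at most $k$, with any number of dimensions, can be optimally decomposed in deterministic time $2^{O(k^2)}\poly(n)$ over $\R$, $\C$ and every fixed finite field.
\end{THEOREM}

\begin{THEOREM}[Informal]
The exponent $k^2$ cannot be lowered to $k^{2-\varepsilon}$ over any field, even in three dimensions, unless satisfiability can be decided in time $2^{M^{1-\Omega(1)}}$ on formulas of size $M$.
\end{THEOREM}

\subsection{Our results}

Over $\R$ and $\C$ we count bit operations. We assume there that the coefficients of $f$ are integers (Gaussian integers in the case of $\C$) of at most $c$ bits; a common denominator can be scaled away. Over a field with at most $nk^3$ elements we allow queries from an extension field of polynomial size. The output is always over $\F$ itself.

\begin{theorem}[Proper learning of $\SML(k)$ circuits]\label{thm:main}
There is a deterministic algorithm that, given $k$, the partition, and black-box access to a polynomial $f$ of rank at most $k$ over $\F$, outputs an optimal circuit for $f$. Its cost is as follows.
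\begin{enumerate}
\item If $\F$ is $\R$ or $\C$, the time is $2^{O(k^2)}\poly(n,c)$. The output coefficients lie in one explicitly given number field of degree $2^{O(k^2)}$.
\item If $\F=\F_q$, the time is $q^{O(k^2)}\poly(n)$.
\item If $\F$ is any field with more than $nk^3$ elements, the algorithm uses $k^{O(k)}\poly(n)$ field operations, queries, and calls to a solver for polynomial systems over $\F$. Each system has $O(k^4)$ equations of degree at most $5$ in at most $11k^2$ unknowns.
\end{enumerate}
\end{theorem}

\begin{corollary}[Decomposing tensors of growing rank]
Over $\R$, $\C$ and every fixed finite field, tensors of rank $O(\sqrt{\log n})$ can be optimally decomposed in deterministic polynomial time.
\end{corollary}

Our second result is an unconditional reduction.

\begin{theorem}[Hardness of tensor rank]\label{thm:hard}
There is a polynomial-time algorithm that maps a $3$-CNF formula with $M$ clauses to an integer $k\le\sqrt M\cdot2^{O(\sqrt{\log M})}$ and a tensor $T\in\{0,\pm1\}^{k\times k\times k}$ with the following property. For every field $\F$, the formula is satisfiable if and only if $T$ has rank at most $k$ over $\F$.
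\end{theorem}

The Exponential Time Hypothesis has recently been reported to be false (see the account in \cite{MIT26}), and we do not use it. We use the weaker \emph{Satisfiability Hypothesis} (SH) of Stearns and Hunt \cite{SH90}, which those developments leave standing. It asserts that for no $\varepsilon>0$ can CNF-SAT on inputs of length $L$ be decided in deterministic time $O(2^{L^{1-\varepsilon}})$.

\begin{corollary}\label{cor:hard}
Assume SH and let $\varepsilon>0$.
\begin{enumerate}
\item Over no field can one decide in time $2^{O(k^{2-\varepsilon})}$ whether a tensor in $\{0,\pm1\}^{k\times k\times k}$ has rank at most $k$.
\item Over $\R$, $\C$ and finite fields, no algorithm with input and output as in Theorem~\ref{thm:main} runs in time $2^{O(k^{2-\varepsilon})}\poly(n)$. Nor can such an algorithm run in polynomial time for all $k\le(\log n)^{1/2+\varepsilon}$.
\end{enumerate}
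\end{corollary}

A gap of a factor $2^{O(\sqrt{\log k})}$ in the exponent remains between Theorems~\ref{thm:main} and~\ref{thm:hard}. Over large finite fields, a running time polynomial in $\log q$ requires item 3 of Theorem~\ref{thm:main}, and so inherits the cost of the solver. We do not address the two other classes treated in \cite{BSV21}, namely sums of powers and general multilinear circuits.

\subsection{Related/Previous Work}

The closest algorithmic works are \cite{BSV21,PSV24,BS25}. From \cite{BSV21} we take width reduction and the plan of finishing with a small polynomial system. Applied directly, that plan needs $dk^2$ unknowns, which is adequate when $d$ is constant. The new point in Theorem~\ref{thm:main} is that $O(k^2)$ unknowns and constant degree suffice for every $d$. Yang \cite{Yan25} gives search algorithms over finite fields for tensors presented as arrays, with an exponent that grows with the number of dimensions. Polynomial-time algorithms for much larger rank are known under uniqueness conditions such as Kruskal's \cite{Siv26}. We make no such assumption.

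In place of the rank bounds and clustering of the earlier reconstruction algorithms, we use coordinatewise products of subspaces and the analogue of Kneser's theorem due to Mirandola and Z\'emor \cite{MZ15}. The splitting theorem of Lovitz and Petrov \cite{LP23} is a closely related inequality, which they use to prove uniqueness of decompositions. Coordinatewise products of this kind also appear in the study of mixtures of product distributions \cite{CM19,GS22}.

The reductions of H\aa stad \cite{Has90}, Schaefer and \v Stefankovi\v c \cite{SS18} and Shitov \cite{Shi16} spend at least one unit of rank on each variable of the source problem. We borrow two tools from them: the adjoining of rank-one slices, and the encoding of equations by matrix completion at rank three. We apply these tools to matrix-valued unknowns, so that $K^2$ scalar variables cost only $K^{1+o(1)}$ units of rank. We also use Behrend's spheres \cite{Beh46}, in the way that progression-free sets are used in \cite{RS78,CW90}, and Bene\v s networks \cite{Ben64}.

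\section{Proof Overview}

\subsection{Reconstruction of $\SML(k)$ circuits}

Fix an optimal circuit. Substituting constants into some of the parts multiplies each gate by a scalar. The vectors of scalars that arise span a subspace of $\F^k$. If this subspace is a direct sum over disjoint sets of gates, then linear algebra separates those sets from one another. We therefore substitute into one part at a time, and treat sets of gates separately as soon as they split. The process is recorded by a tree whose leaves are the gates.

\paragraph{Choosing the next part.}
After the substitutions, the remaining polynomials lie in a known space of dimension at most $k$. On this space, having rank one is described by quadratic equations, of which at most $k^2$ are linearly independent. These come from at most $k^2$ parts. We show that optimality forces one of these parts to make progress. The number of candidates is thus independent of $d$.

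\paragraph{Counting the unknowns.}
A node whose linear forms span a space of dimension $\rho$ costs $O(\rho k)$ unknowns. By Kneser's theorem, a large $\rho$ forces the subspace either to grow a lot or to split into many pieces. Each of these can happen only $k$ times in all, so the values of $\rho$ sum to $O(k)$. To keep the degree of the equations constant, we describe all the subspaces in the tree by a single basis of $\F^k$.

\subsection{Hardness of computing tensor rank}

We store an assignment to a formula of size about $K^2$ in one $K\times K$ matrix. To check it, we need to permute entries and to multiply matrices entrywise. We show that both can be done with $K^{o(1)}$ ordinary matrix additions and multiplications. This yields a short system of matrix equations, which we turn into a completion problem with few unknown blocks. The usual passage from completion to tensor rank pays for each unknown entry. We give a gadget that frees a whole block at the price of $2K$.

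\section{Notations and Preliminaries}

We write $e_i$ for a standard basis vector and $n_j=|X_j|$.

\subsection{Restrictions}

For $x\in\F^{X_j}$, let $g[j\gets x]$ be the result of substituting $x$ for $X_j$ in $g$. We use the same notation for a set of parts. For $S\subseteq[d]$, let $W_S$ be the span of all polynomials obtained from $f$ by substituting constants into all the parts in $S$. Its elements are set-multilinear in the remaining parts, and constants are regarded as having rank at most one. If $f=\sum_{i\le k}w_i\prod_j\ell_{i,j}$, then $W_S$ is contained in the span of the $k$ products $\prod_{j\notin S}\ell_{i,j}$. Hence $\dim W_S\le k$, and every element of $W_S$ has rank at most $k$.

We say that $g\in W_S$ \emph{splits off} a part $j\notin S$ if $g=\ell(X_j)\,g'$ for some linear form $\ell$. This is equivalent to the polynomials $g[j\gets e_a]$, $a\in[n_j]$, spanning a space of dimension at most one. By unique factorization, $g$ has rank at most one if and only if it splits off every part outside $S$.

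\subsection{Products of Subspaces}

Let $*$ denote the coordinatewise product of vectors. For subspaces, $U*A$ is the span of all $u*a$ with $u\in U$ and $a\in A$. We write $\one_G$ for the indicator vector of $G$, and $\one$ for the all-ones vector. The \emph{support} of a subspace is the set of coordinates on which it is not identically zero. A nonzero subspace is \emph{indecomposable} if it is not the direct sum of two nonzero subspaces with disjoint supports. Every nonzero subspace is a direct sum of indecomposable subspaces with disjoint supports, called its \emph{components}.

\begin{theorem}[{\cite[Theorem 3.3 and Section 2.3]{MZ15}}]\label{thm:kneser}
Let $U$ and $A$ be nonzero subspaces of $\F^r$ with the same support, over any field. If $U*A$ has $m$ components, then $\dim(U*A)\ge\dim U+\dim A-m$.
\end{theorem}

\subsection{Existing Algorithms}

Hitting sets like the next one are known, and smaller ones follow from \cite{GG20}. We prove the version we need in Appendix~\ref{app:hit}.

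\begin{lemma}\label{lem:hit}
Let $\Theta$ be a set of $nk^3+1$ field elements that includes $0$. With $k^{O(k)}\poly(n)$ operations one can construct a set $H$ of points such that every nonzero set-multilinear polynomial of rank at most $k$, over any field containing $\Theta$, is nonzero somewhere on $H$. If $\Theta=\{0,\dots,nk^3\}\subseteq\mathbb Z$, the points have integer coordinates of $\poly(n,k)$ bits.
\end{lemma}

The set $H$ also works for polynomials on a subset of the parts, since we may multiply such a polynomial by one variable from each missing part.

\begin{theorem}[{\cite[Chapters 12 and 13]{BPR06}}]\label{thm:bpr}
Let $P$ be a polynomial of degree at most $\Delta\ge2$ in $N$ variables with $\tau$-bit integer coefficients. In deterministic time $\Delta^{O(N)}\poly(\tau)$ one can decide whether $P$ has a real zero and, if so, output one. Its coordinates are given as rational functions of a single real algebraic number of degree $\Delta^{O(N)}$.
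\end{theorem}

\begin{theorem}[\cite{Ben64,Wak68}]\label{thm:benes}
Every permutation of $\{0,1\}^L$ is a composition of $2L-1$ permutations, each of which alters only one bit position. Such a composition can be found in time $2^{O(L)}$.
\end{theorem}

\section{Reconstructing $\SML(k)$ circuits}

Throughout this section $f$ has rank at most $k$. We test whether $f=0$ using $H$, and assume that it is not. A computation is \emph{cheap} if it takes $k^{O(k)}\poly(n)$ operations and queries.

\subsection{Linear algebra and width reduction}

Evaluation on $H$ is injective on $W_S$, so linear dependencies in $W_S$ can be found by Gaussian elimination. If $H$ lies in an extension field, the same holds for linear combinations over that field. The coefficients that express an element of $W_S$ in a basis are unique, so they still lie in $\F$.

The space $W_{S\cup\{j\}}$ is spanned by the polynomials $g[j\gets e_a]$, where $g$ runs over a basis of $W_S$. Adding one part at a time, we can therefore cheaply find a basis of any $W_S$ that consists of restrictions of $f$ to standard basis vectors. We can also find the matrices of the maps $g\mapsto g[j\gets x]$. Elements of $W_S$ will be represented by their coordinates in these bases.

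\begin{lemma}[Width reduction, after \cite{BSV21}]\label{lem:width}
After a cheap computation, we may assume that $n_j\le k$ for all $j$.
\end{lemma}
\begin{proof}
For each $j$, choose $K_j\subseteq[n_j]$ such that the $f[j\gets e_b]$, $b\in K_j$, form a basis of $W_{\{j\}}$. Write $f[j\gets e_a]=\sum_{b\in K_j}\gamma_{a,b}f[j\gets e_b]$. Applying the linear map $\Gamma_j:e_a\mapsto\sum_{b\in K_j}\gamma_{a,b}e_b$ to the $j$-th argument does not change $f$. Let $f'$ be $f$ with all variables outside the sets $K_j$ set to zero. Then $f=f'(\Gamma_1X_1,\dots,\Gamma_dX_d)$. So $f$ and $f'$ have the same rank, and an optimal circuit for $f'$ gives one for $f$.
\end{proof}

\subsection{Testing rank one on few parts}

\begin{lemma}\label{lem:few}
For every $S\subseteq[d]$ one can cheaply compute a set $J(S)\subseteq[d]\setminus S$ and a set $\mathcal Q_S$ of quadratic forms on $W_S$, each of size at most $k^2$, such that the following are equivalent for $g\in W_S$:
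\begin{enumerate}
\item $g$ has rank at most one;
\item $g$ splits off every $j\in J(S)$;
\item every form in $\mathcal Q_S$ vanishes at $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $j\notin S$, consider the matrix with rows $a\in[n_j]$, columns $h\in H$, and entries $g[j\gets e_a](h)$. Evaluation on $H$ is injective on $W_{S\cup\{j\}}$. Hence $g$ splits off $j$ exactly when all $2\times2$ minors of this matrix vanish. The minors are quadratic forms in the at most $k$ coordinates of $g$, with coefficients in the field of $H$. Let $\mathcal Q_S$ be a maximal linearly independent subfamily of the minors for all $j\notin S$. Let $J(S)$ contain, for each chosen minor, the part it came from. Clearly (1) implies (2), and (2) implies (3). If (3) holds, then all the minors vanish, which gives (1).
\end{proof}

\subsection{The tree of an optimal circuit}\label{sec:tree}

\begin{definition}[Shape]
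Let $r\le k$. A \emph{shape} with $r$ leaves is a rooted tree with at most $2r$ internal nodes, whose leaves are labeled bijectively by $[r]$. Each internal node $\nu$ carries a part $j_\nu$ and an integer $\rho_\nu\in[r]$. For any node $\nu$, let $G_\nu$ be the set of leaf labels in its subtree, and let $S_\nu$ be the set of parts carried by its strict ancestors. We require that $j_\nu\in J(S_\nu)$ and $\sum_\nu\rho_\nu\le4r$.
\end{definition}

A shape has at most $3k$ nodes, and each node has at most $k^3$ possible labels once its ancestors are labeled. So there are $k^{O(k)}$ shapes, and they can be listed cheaply.

Now let $r=\rank(f)$ and fix an optimal circuit $f=\sum_{i=1}^rw_i\prod_j\ell_{i,j}$. It is used only in the analysis. Define
\[
a_j(x)=(\ell_{1,j}(x),\dots,\ell_{r,j}(x)),\qquad
\Psi_S(y)=\sum_{i=1}^ry_iw_i\prod_{j\notin S}\ell_{i,j}\quad(y\in\F^r).
\]
Let $A_j$ be the image of $a_j$; its support is $[r]$. Let $A_S$ be the $*$-product of the $A_j$ with $j\in S$, where $A_\emptyset=\spn(\one)$. For $j\notin S$ we have
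\begin{equation}\label{eq:psi}
\Psi_S(y)[j\gets x]=\Psi_{S\cup\{j\}}(y*a_j(x)).
\end{equation}
Since $\Psi_\emptyset(\one)=f$, it follows that $\Psi_S(A_S)=W_S$.

\begin{lemma}\label{lem:tree}
There are a shape with $r$ leaves and subspaces $U_\nu\subseteq\F^r$, one for each node, with the following properties.
\begin{enumerate}
\item $U_\nu$ is indecomposable with support $G_\nu$, and $U_\nu=\one_{G_\nu}*A_{S_\nu}\subseteq A_{S_\nu}$.
\item If $\nu$ is internal, then $\rho_\nu=\dim(\one_{G_\nu}*A_{j_\nu})$, and the spaces at its children are the components of $U_\nu^+:=U_\nu*A_{j_\nu}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We grow the tree from the root, where $U=\spn(\one)$. A node with $|G_\nu|=1$ is a leaf. Consider a node that satisfies (1) and has $|G_\nu|\ge2$, and drop the subscript $\nu$.

We claim that $\dim(\one_G*A_j)\ge2$ for some $j\in J(S)$. Suppose not. Then for each $j\in J(S)$ the forms $\ell_{i,j}$, $i\in G$, are proportional. So every element of $\Psi_S(U)$ splits off every $j\in J(S)$. Since $\Psi_S(U)\subseteq W_S$, Lemma~\ref{lem:few} shows that all these elements have rank at most one.

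Put $u_i=\prod_{j\in S}\ell_{i,j}$. The space $U=\one_G*A_S$ consists of the vectors $(\lambda(u_i))_{i\in G}$, padded with zeros, where $\lambda$ ranges over all linear functionals. Choose $G_0\subseteq G$ such that the $u_b$, $b\in G_0$, form a basis of $\spn\{u_i:i\in G\}$. Then $|G_0|=\dim U$, and $u_i=\sum_{b\in G_0}y^b_iu_b$ for $i\in G$, with vectors $y^b\in U$. Therefore
\[
\sum_{i\in G}w_i\prod_j\ell_{i,j}=\sum_{b\in G_0}u_b\,\Psi_S(y^b).
\]
The right side is a circuit with at most $\dim U$ gates. By optimality $\dim U=|G|$, so $U$ contains all vectors supported on $G$. As $|G|\ge2$, this contradicts indecomposability and proves the claim.

Take such a $j$ as $j_\nu$, and create a child $\mu$ for each component of $U_\nu^+$. The supports of the components partition $G_\nu$. Also $U_\mu=\one_{G_\mu}*U_\nu^+=\one_{G_\mu}*A_{S_\mu}$ and $U_\mu\subseteq U_\nu^+\subseteq A_{S_\mu}$, so (1) holds at $\mu$. The process ends because no part repeats along a path.

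It remains to bound the size. Let $m_\nu$ be the number of children of $\nu$, and let $\delta_\nu=\dim U_\nu^+-\dim U_\nu$. The root and each of the $r$ leaves carry a space of dimension one. Summing over the internal nodes, we get $\sum\delta_\nu=r-1$ by telescoping, and $\sum(m_\nu-1)=r-1$. Theorem~\ref{thm:kneser}, applied to $U_\nu$ and $\one_{G_\nu}*A_{j_\nu}$, gives $\rho_\nu\le\delta_\nu+m_\nu$. Hence
\[
\sum_\nu(\rho_\nu-1)\le2(r-1).
\]
Every $\rho_\nu$ is at least $2$. So there are at most $2(r-1)$ internal nodes, and $\sum\rho_\nu\le4(r-1)$.
\end{proof}

\subsection{From a certificate to a circuit}

The next definition isolates what the algorithm has to find. It does not refer to a hidden circuit, and $r\le k$ is arbitrary.

\begin{definition}[Certificate]
A \emph{certificate} for a shape with $r$ leaves has, at each node $\nu$, a space $Y_\nu\subseteq\F^r$ of vectors supported within $G_\nu$ and a linear map $\Phi_\nu:Y_\nu\to W_{S_\nu}$. At each internal node it also has a linear map $\hat a_\nu:\F^{X_{j_\nu}}\to\F^r$. These must satisfy:
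\begin{itemize}
\item[(C1)] At the root, $\one\in Y_\nu$ and $\Phi_\nu(\one)=f$.
\item[(C2)] Let $\nu$ be internal, $y\in Y_\nu$, $x\in\F^{X_{j_\nu}}$ and $z=y*\hat a_\nu(x)$. Then $\one_{G_\mu}*z\in Y_\mu$ for every child $\mu$, and
\[
\Phi_\nu(y)[j_\nu\gets x]=\sum_{\mu\text{ child of }\nu}\Phi_\mu(\one_{G_\mu}*z).
\]
\item[(C3)] At the leaf labeled $i$, we have $Y_\nu=\spn(e_i)$, and $\Phi_\nu(e_i)$ has rank at most one.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:sound}
From a certificate with $r$ leaves one can cheaply compute a $\SML(r)$ circuit for $f$.
\end{lemma}
\begin{proof}
At the leaf $\nu$ labeled $i$, put $T_{\nu,i}=\Phi_\nu(e_i)$. For an internal node $\nu$ with a child $\mu$ and $i\in G_\mu$, put $T_{\nu,i}=\hat a_\nu(X_{j_\nu})_i\cdot T_{\mu,i}$. Every $T_{\nu,i}$ has rank at most one. By (C2) and induction from the leaves, $\Phi_\nu(y)=\sum_{i\in G_\nu}y_iT_{\nu,i}$ for all $y\in Y_\nu$. At the root, (C1) gives $f=\sum_iT_{\nu,i}$.

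We still have to factor each nonzero $g=\Phi_\nu(e_i)$ at a leaf. Substitute standard basis vectors one part at a time, using $H$ to keep the polynomial nonzero. This gives a point $h$ with $g(h)\ne0$. Let $g_j(X_j)$ be the linear form obtained from $g$ by substituting $h$ into all parts except $j$. Since $g$ has rank one, $g=g(h)\prod_{j\notin S_\nu}\bigl(g_j/g(h)\bigr)$.
\end{proof}

\subsection{Finding a certificate over a finite field}

\begin{lemma}\label{lem:finite}
Let $\F=\F_q$, $r\le k$, and $n_j\le k$ for all $j$. There is an algorithm that runs in time $q^{O(k^2)}\poly(n)$ and outputs either a certificate with $r$ leaves or nothing. It outputs a certificate if $r=\rank(f)$.
\end{lemma}
\begin{proof}
Go over all shapes, and over all choices of maps $\hat a_\nu$ of rank at most $\rho_\nu$. Writing each map as a product of two matrices shows that there are at most $\prod_\nu q^{2k\rho_\nu}\le q^{8k^2}$ choices per shape. Put $Y=\spn(\one)$ at the root and $Y_\mu=\one_{G_\mu}*Y_\nu*\mathrm{Im}(\hat a_\nu)$ at each child $\mu$ of $\nu$. Now (C1) and (C2) are a linear system in the maps $\Phi_\nu$. Compute one solution, if there is any, and test (C3) using Lemma~\ref{lem:few}.

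Let $r=\rank(f)$. Consider the shape from Lemma~\ref{lem:tree}, with $\hat a_\nu=\one_{G_\nu}*a_{j_\nu}$. Then $Y_\nu=U_\nu$. By \eqref{eq:psi}, the maps $\Phi_\nu=\Psi_{S_\nu}|_{U_\nu}$ solve the linear system, and they satisfy (C3). This is the only solution. Indeed, (C1) determines the map at the root. The vectors $z$ in (C2) span $U_\nu^+=\bigoplus_\mu U_\mu$, so $\Phi_\nu$ determines the maps at the children of $\nu$.
\end{proof}

\subsection{Finding a certificate by solving a polynomial system}

Assume that $n_j\le k$ for all $j$, and that $\F$ contains a set $\Theta$ as in Lemma~\ref{lem:hit}. For $\alpha\in\Theta$, let $p=p(\alpha)$ be the point whose $j$-th part is $p_j=(1,\alpha,\dots,\alpha^{n_j-1})$.

We write one system for each choice of the following data: an element $\alpha\in\Theta$, a shape with $r$ leaves, and a partition of $\{2,\dots,r\}$ into possibly empty sets $I_\nu$ indexed by the internal nodes. There are $k^{O(k)}\poly(n)$ choices. Put
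\[
\Lambda_\nu=\{1\}\cup\bigcup_{\mu\text{ strict ancestor of }\nu}I_\mu,\qquad R_1=\emptyset,\qquad R_\sigma=S_\nu\cup\{j_\nu\}\ \text{ for }\sigma\in I_\nu.
\]
Note that $R_\sigma\subseteq S_\nu$ whenever $\sigma\in\Lambda_\nu$.

\paragraph{The unknowns.}
These are:
\begin{itemize}
\item two $r\times r$ matrices $B$ and $C$, where $B$ has rows $b_1,\dots,b_r$ and $b_1$ is fixed to be $\one$;
\item the coordinates of elements $g_\sigma\in W_{R_\sigma}$ for $\sigma\in[r]$, where $g_1$ is fixed to be $f$;
\item for each internal node $\nu$, an $r\times\rho_\nu$ matrix and a $\rho_\nu\times n_{j_\nu}$ matrix, whose product defines $\hat a_\nu$.
\end{itemize}
Their number is at most $3k^2+2k\sum\rho_\nu\le11k^2$. For a row vector $y\in\F^r$, define
\[
\Phi_\nu(y)=\sum_{\sigma\in\Lambda_\nu}(yC)_\sigma\cdot g_\sigma[S_\nu\setminus R_\sigma\gets p]\ \in W_{S_\nu}.
\]
All children $\mu$ of a node have the same $S_\mu$, the same $\Lambda_\mu$, and hence the same $\Phi_\mu$.

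\paragraph{The equations.}
\begin{itemize}
\item[(E1)] $BC=I$.
\item[(E2)] For each internal node $\nu$, each $\sigma\in\Lambda_\nu$ and each standard basis vector $x\in\F^{X_{j_\nu}}$, put $y=\one_{G_\nu}*b_\sigma$ and $z=y*\hat a_\nu(x)$. With $\mu$ a child of $\nu$, we require
\[
(zC)_\tau=0\ \text{ for all }\tau\notin\Lambda_\mu,\qquad\Phi_\nu(y)[j_\nu\gets x]=\Phi_\mu(z).
\]
\item[(E3)] At the leaf $\nu$ labeled $i$, we require $Q(\Phi_\nu(e_i))=0$ for all $Q\in\mathcal Q_{S_\nu}$.
\end{itemize}
An equality in $W_{S_\mu}$ amounts to at most $k$ scalar equations, so there are $O(k^4)$ equations in all. The entries of $z$ have degree at most $3$ in the unknowns, and applying $\Phi_\mu$ adds $2$. So all degrees are at most $5$. The system can be written down cheaply.

\begin{lemma}\label{lem:system}
Every solution of any of these systems yields a certificate. If $r=\rank(f)$, then at least one of the systems has a solution over $\F$.
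\end{lemma}
\begin{proof}
Write $\mathcal B_\nu=\spn\{b_\sigma:\sigma\in\Lambda_\nu\}$. Given a solution, put $Y_\nu=\one_{G_\nu}*\mathcal B_\nu$. Condition (C1) follows from $b_1C=e_1$ and $g_1=f$. Condition (C3) follows from $b_1=\one$, (E3) and Lemma~\ref{lem:few}. By linearity, it suffices to check (C2) for the $y$ and $x$ in (E2). Since $z=(zC)B$, the first half of (E2) says that $z\in\mathcal B_\mu$. So $\one_{G_\mu}*z\in Y_\mu$ for each child $\mu$. Moreover $z=\sum_\mu\one_{G_\mu}*z$, and the children share one linear map $\Phi_\mu$. The second half of (E2) therefore gives the identity in (C2).

Now let $r=\rank(f)$. At most $kn$ values of $\alpha$ make some $\ell_{i,j}(p_j)$ vanish, so we can choose $\alpha\in\Theta$ for which none does. Rescale the optimal circuit so that $a_j(p_j)=\one$ for all $j$, and apply Lemma~\ref{lem:tree} to it. Since $\one\in A_j$, we have $U_\nu\subseteq U_\nu^+$. Choose the sets $I_\nu$ with $|I_\nu|=\dim U_\nu^+-\dim U_\nu$. These numbers sum to $r-1$, as required. Let the vectors $b_\sigma$, $\sigma\in I_\nu$, extend a basis of $U_\nu$ to a basis of $U_\nu^+$.

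The matrix $B$ is invertible. To see this, start at the root and replace nodes by their children one at a time. At each stage, the sum of the spaces at the current nodes is spanned by $b_1$ and the vectors chosen at the replaced nodes. At the end this sum is $\F^r$. Put
\[
C=B^{-1},\qquad g_\sigma=\Psi_{R_\sigma}(b_\sigma),\qquad\hat a_\nu=\one_{G_\nu}*a_{j_\nu}.
\]
Here $g_\sigma\in W_{R_\sigma}$ because $b_\sigma\in A_{R_\sigma}$, and $\hat a_\nu$ has rank $\rho_\nu$.

We claim that $\one_{G_\nu}*\mathcal B_\nu=U_\nu\subseteq\mathcal B_\nu$ at every node. This is clear at the root. Suppose it holds at $\nu$, and let $\mu$ be a child. Then $\mathcal B_\mu=\mathcal B_\nu+\spn\{b_\sigma:\sigma\in I_\nu\}$, and so
\[
\one_{G_\nu}*\mathcal B_\mu=U_\nu^+\subseteq\mathcal B_\mu.
\]
The claim at $\mu$ follows, since $\one_{G_\mu}*U_\nu^+=U_\mu\subseteq U_\nu^+$.

By \eqref{eq:psi} and $a_j(p_j)=\one$, we have $g_\sigma[S_\nu\setminus R_\sigma\gets p]=\Psi_{S_\nu}(b_\sigma)$ for $\sigma\in\Lambda_\nu$. Thus $\Phi_\nu$ agrees with $\Psi_{S_\nu}$ on $\mathcal B_\nu$. In (E2) we have $y\in U_\nu\subseteq\mathcal B_\nu$ and $z\in U_\nu^+\subseteq\mathcal B_\mu$. The latter inclusion gives the first half of (E2), and \eqref{eq:psi} gives the second. At a leaf, $e_i\in\mathcal B_\nu$, so $\Phi_\nu(e_i)=w_i\prod_{j\notin S_\nu}\ell_{i,j}$ and (E3) holds.
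\end{proof}

\subsection{Putting it all together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:width}. For $r=1,\dots,k$ in turn, search for a certificate with $r$ leaves. Output the circuit that Lemma~\ref{lem:sound} builds from the first certificate found, and undo the width reduction. By Lemma~\ref{lem:sound} there is no certificate for $r<\rank(f)$. By Lemma~\ref{lem:finite} or~\ref{lem:system}, the search succeeds for $r=\rank(f)$. So the output is optimal. This proves item 3. It also proves item 2, since an extension field with more than $nk^3$ elements can be constructed by exhaustive search in time $\poly(n,k,q)$.

For item 1, take $\Theta=\{0,\dots,nk^3\}$. All answers to queries have $\poly(n,k,c)$ bits. The coefficients of the systems come from these by linear algebra in dimension at most $k^2$, so they have $\poly(n,k,c)$ bits too. Over $\C$, split the unknowns and the equations into real and imaginary parts. Clear denominators and sum the squares of the equations. The result is one polynomial of degree at most $10$ in at most $22k^2$ real variables, which Theorem~\ref{thm:bpr} handles in time $2^{O(k^2)}\poly(n,c)$.

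The solution lies in $\mathbb Q(\theta)$ or $\mathbb Q(\theta,\sqrt{-1})$ for a real $\theta$ of degree $2^{O(k^2)}$, whose minimal polynomial can be found by factoring \cite{LLL82}. Lemma~\ref{lem:sound} is then carried out in this field. It needs only linear combinations of values of $f$, zero tests, and one division for each output coefficient. The total time is $2^{O(k^2)}\poly(n,c)$.
\end{proof}

\section{Hardness of computing tensor rank}

In this section $\F$ is an arbitrary field. None of the constructions depends on it.

\begin{definition}[Matrix system]
A \emph{matrix system} of dimension $K$ and size $t$ has at most $t$ unknown $K\times K$ matrices $Z_0,Z_1,\dots$ and at most $t$ equations. Each equation has one of the forms
\[
Z_a=P,\qquad Z_a+Z_b=Z_c,\qquad Z_aZ_b=Z_c,
\]
where $P$ is a given matrix with entries in $\{0,\pm1\}$. The equations $Z_0=0$ and $Z_1=I$ are always included.
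\end{definition}

The \emph{cost} of a computation on matrices is the number of matrix additions and multiplications it uses, where constant matrices with entries in $\{0,\pm1\}$ are allowed. By naming the intermediate results, a computation of cost $s$ can be expressed in a matrix system of size $O(s)$.

\subsection{From $3$-SAT to a short matrix system}

Let $D\ge1$, $m=2^D$ and $K=(3m)^D$. Index rows and columns by $\{0,\dots,3m-1\}^D$, and write $E_{x,y}$ for the matrix units. Let $\mathcal D=\{0,\dots,m-1\}^D$. An \emph{array} is a matrix supported on $\mathcal D\times\mathcal D$. It has $2^{2D^2}$ \emph{positions}. We write $\circ$ for the entrywise product.

\begin{lemma}\label{lem:had}
The entrywise product of two arrays can be computed at cost $O(D^2m^4)$.
\end{lemma}
\begin{proof}
Let $\varphi$ be a partial map from pairs of digits to pairs of digits, defined on $m^2$ pairs. Let $\hat\varphi$ be the linear map that sends $E_{x,y}$ to $E_{x',y'}$, where $(x'_h,y'_h)=\varphi(x_h,y_h)$ for all $h\in[D]$, and to zero if one of these values is undefined. Then $\hat\varphi$ is the composition, over $h\in[D]$, of the maps
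\[
Z\longmapsto\sum_{\varphi(u,v)=(u',v')}E^{(h)}_{u',u}\,Z\,E^{(h)}_{v,v'}.
\]
Here $E^{(h)}_{u',u}$ is the Kronecker product of a $3m\times3m$ matrix unit in place $h$ with identity matrices in the other places. So $\hat\varphi$ has cost $O(Dm^2)$. We use the following three maps, where $u,v\in\{0,\dots,m-1\}$:
\[
\varphi_1(u,v)=(u,u+v),\qquad\varphi_2(u,v)=(u+v,u+2v),\qquad\varphi_3(u,u+2v)=(u,v).
\]
Let $\Pi_\lambda$ be the diagonal $0/1$ matrix that selects the $s\in\mathcal D$ with $\|s\|^2=\lambda$, where the Euclidean norm is computed over the integers. We claim that for arrays $Z$ and $Z'$,
\[
Z\circ Z'=\sum_{\lambda=0}^{D(m-1)^2}\hat\varphi_3\Bigl(\hat\varphi_1(Z\Pi_\lambda)\cdot\hat\varphi_2(Z'\Pi_\lambda)\Bigr)\Pi_\lambda.
\]
The inner product of matrices is the sum of the terms $Z_{x,s}Z'_{x',s'}E_{x,\,x+s+s'}$ with $x+s=x'+s'$ and $\|s\|^2=\|s'\|^2=\lambda$. Such a term survives $\hat\varphi_3$ and the last factor $\Pi_\lambda$ only if $s+s'=2s''$ with $\|s''\|^2=\lambda$. In that case
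\[
\|s-s'\|^2=2\|s\|^2+2\|s'\|^2-\|s+s'\|^2=0,
\]
so $s=s'$ and $x=x'$. The $\lambda$-th summand is therefore $\sum_{x\in\mathcal D}\sum_{\|s\|^2=\lambda}Z_{x,s}Z'_{x,s}E_{x,s}$. This proves the claim, and the bound on the cost follows.
\end{proof}

\begin{lemma}\label{lem:perm}
Any given permutation of the positions can be applied to an array at cost $O(D^4m^4)$.
\end{lemma}
\begin{proof}
Identify the positions with $\{0,1\}^{2D^2}$ by writing the digits in binary. By Theorem~\ref{thm:benes}, it suffices to implement $O(D^2)$ permutations that each alter only one bit position. Let $\tilde Z$ be $Z$ with that bit flipped in every position. The bit belongs to the row index or to the column index, so $\tilde Z$ is obtained by one multiplication by a $0/1$ matrix. The permutation sends $Z$ to $P\circ Z+P'\circ\tilde Z$, where the $0/1$ arrays $P$ and $P'$ mark its fixed and its moved positions. Now apply Lemma~\ref{lem:had}.
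\end{proof}

\begin{lemma}\label{lem:sat}
From a $3$-CNF formula with $M$ clauses, one can construct in polynomial time a matrix system of dimension at most $\sqrt M\cdot2^{O(\sqrt{\log M})}$ and size $2^{O(\sqrt{\log M})}$ that is solvable over $\F$ if and only if the formula is satisfiable.
\end{lemma}
\begin{proof}
Repeat literals so that every clause has exactly three. Let $D$ be least with $2^{2D^2}\ge3M$. Then $D=O(\sqrt{\log M})$ and $K=3^D2^{D^2}\le\sqrt M\cdot2^{O(D)}$.

Give each occurrence of a literal its own position. Let $P$ be the array with $1$ at positive occurrences and $0$ elsewhere. Let $\pi$ cyclically permute the occurrences of each variable, and let $\kappa$ cyclically permute the three occurrences in each clause. Both fix the unused positions. Multiplying an unknown matrix on both sides by the diagonal projection onto $\mathcal D$ gives an arbitrary array $Z$. With $V=Z-P$, we impose
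\[
\pi(Z)=Z,\qquad V\circ\kappa(V)\circ\kappa^2(V)=0.
\]
By Lemmas~\ref{lem:had} and~\ref{lem:perm}, this is a matrix system of size $O(D^4m^4)=2^{O(D)}$.

A satisfying assignment, written at the occurrences with zeros elsewhere, is a solution. Conversely, in any solution the first equation gives each variable a single value in $\F$. The second says that each clause has a positive literal whose variable has value $1$, or a negative literal whose variable has value $0$. Setting to true exactly the variables of value $1$ satisfies the formula.
\end{proof}

\subsection{From a matrix system to block completion}

A \emph{partial matrix} is a block matrix with $K\times K$ blocks, each either prescribed or free. It is \emph{anchored} if it has two disjoint triples of block rows and two disjoint triples of block columns, called \emph{anchors}, such that each row triple meets each column triple in a prescribed copy of $I_{3K}$.

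\begin{lemma}\label{lem:complete}
From a matrix system of dimension $K$ and size $t$, one can construct in polynomial time an anchored partial matrix that has a completion of rank at most $3K$ if and only if the system is solvable. It has $O(t^2)$ block rows and $O(t)$ block columns, and its prescribed entries lie in $\{0,\pm1\}$.
\end{lemma}
\begin{proof}
In a completion, let $u_\alpha$ be the three blocks in which block row $\alpha$ meets the first column triple. Let $v_\beta$ be the three blocks in which block column $\beta$ meets the first row triple. Since the first triples meet in $I_{3K}$, the rank is at most $3K$ exactly when block $(\alpha,\beta)$ equals $u_\alpha v_\beta$ for all $\alpha$ and $\beta$. So by prescribing blocks, we can prescribe any coordinates of the $u_\alpha$ and $v_\beta$, and any products $u_\alpha v_\beta$.

Apart from the anchors, take one block row $u_{a,b}=(I,\star,\star)$ for each ordered pair of unknowns, where $\star$ marks a free block. Take the block columns listed below. All blocks not mentioned are free.
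\begin{center}
\begin{tabular}{lll}
one column for & $v$ & prescribed products\\\hline
each unknown $Z_a$ & $(\star,I,0)$ & $u_{a,b}v=0$ for all $b$\\
each unknown $Z_b$ & $(\star,0,I)$ & $u_{a,b}v=0$ for all $a$\\
the whole system & $(0,I,-I)$ & $u_{a,a}v=0$ for all $a$\\
each equation $Z_a=P$ & $(0,I,0)$ & $u_{a,a}v=P$\\
each equation $Z_a+Z_b=Z_c$ & $(\star,I,I)$ & $u_{a,b}v=u_{c,0}v=0$\\
each equation $Z_aZ_b=Z_c$ & $(0,\star,-I)$ & $u_{1,b}v=u_{a,c}v=0$
\end{tabular}
\end{center}
The first line says that the second coordinate of $u_{a,b}$ depends only on $a$, and the second line says that the third depends only on $b$. Together with the third line, they say exactly that $u_{a,b}=(I,Z_a,Z_b)$ for some matrices $Z_a$. The fourth line imposes the equations $Z_a=P$, including $Z_0=0$ and $Z_1=I$. The fifth reads $\star+Z_a+Z_b=\star+Z_c=0$, which can be met exactly when $Z_a+Z_b=Z_c$. The sixth reads $\star=Z_b$ and $Z_a\cdot\star=Z_c$, which can be met exactly when $Z_aZ_b=Z_c$.
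\end{proof}

\subsection{From block completion to tensor rank}

We use the standard substitution argument, as in \cite{Has90,Shi16}.

\begin{lemma}\label{lem:subst}
Let $T\in V_1\otimes V_2\otimes V_3$, and let $N_1,\dots,N_s\in V_1\otimes V_2$ be linearly independent and of rank one. Enlarge $V_3$ by new basis vectors $e_1,\dots,e_s$. Then
\[
\rank\Bigl(T+\sum_aN_a\otimes e_a\Bigr)=s+\min_{y_1,\dots,y_s\in V_3}\rank\Bigl(T+\sum_aN_a\otimes y_a\Bigr).
\]
\end{lemma}
\begin{proof}
The two tensors differ by the $s$ rank-one terms $N_a\otimes(e_a-y_a)$, which gives $\le$. For $\ge$, take an optimal decomposition of the left tensor. Since the $N_a$ are independent, the third factors of $s$ of its terms span a complement of $V_3$. Project onto $V_3$ along this complement. This kills those $s$ terms, fixes $T$, and sends each $e_a$ to some $y_a\in V_3$.
\end{proof}

\begin{lemma}\label{lem:tensor}
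Given an anchored partial matrix with set of free blocks $\Omega$ and prescribed entries in $\{0,\pm1\}$, one can construct in polynomial time a tensor with entries in $\{0,\pm1\}$ whose rank is at most $3K+2K|\Omega|$ if and only if the matrix has a completion of rank at most $3K$.
\end{lemma}
\begin{proof}
Let $P$ be the partial matrix with zeros in its free blocks. The first coordinate of the tensor ranges over $\{0\}\cup\Omega$. For $\omega=(\alpha,\beta)\in\Omega$, at most one of $\alpha$ and $\beta$ is an anchor. Put
\[
(\xi_\omega,\xi'_\omega)=\begin{cases}(e_\omega+e_0,\ e_\omega)&\text{if $\alpha$ is not an anchor},\\(e_\omega,\ e_\omega+e_0)&\text{if $\alpha$ is an anchor.}\end{cases}
\]
For each $\omega$, add a new column $(\omega,x)$ for each of the $K$ rows $x$ in $\alpha$, and a new row $(\omega,y)$ for each of the $K$ columns $y$ in $\beta$. Define
\[
T=e_0\otimes P+\sum_{\omega=(\alpha,\beta)}\Bigl(\sum_{x\in\alpha}\xi_\omega\otimes e_x\otimes e_{(\omega,x)}+\sum_{y\in\beta}\xi'_\omega\otimes e_{(\omega,y)}\otimes e_y\Bigr).
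\]
The matrices $\xi_\omega\otimes e_x$ are linearly independent, and so are the matrices $\xi'_\omega\otimes e_y$. Apply Lemma~\ref{lem:subst} in the third direction and then in the second. We get $\rank(T)=2K|\Omega|+\min\rank(T')$, where
\[
T'=e_0\otimes P+\sum_\omega(\xi_\omega\otimes A_\omega+\xi'_\omega\otimes B_\omega).
\]
The minimum is over matrices $A_\omega$ supported on block row $\alpha$ and $B_\omega$ supported on block column $\beta$. The slices of $T'$ are
\[
T'_\omega=A_\omega+B_\omega,\qquad T'_0=P+\sum_{\omega:\ \alpha\text{ not an anchor}}A_\omega+\sum_{\omega:\ \alpha\text{ an anchor}}B_\omega.
\]
Given a completion of rank at most $3K$, choose $A_\omega=-B_\omega$ supported on block $\omega$ so that $T'_0$ is this completion. All other slices vanish, so $\rank(T')\le3K$.

Conversely, suppose that $\rank(T')\le3K$. Then $T'_s=U\Delta_sV$ for all $s\in\{0\}\cup\Omega$, where the $\Delta_s$ are diagonal $3K\times3K$ matrices. Every matrix added to $P$ in $T'_0$ is supported on a non-anchor block row or a non-anchor block column. So $T'_0$ agrees with $P$ wherever an anchor row meets an anchor column.

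Fix $\omega=(\alpha,\beta)$. Choose an anchor row triple that avoids $\alpha$ and an anchor column triple that avoids $\beta$. Let $U'$ and $V'$ be the corresponding square submatrices of $U$ and $V$. Then
\[
U'\Delta_0V'=I_{3K},\qquad U'\Delta_\omega V'=0.
\]
The first identity makes $U'$ and $V'$ invertible, so the second gives $\Delta_\omega=0$. Thus $A_\omega=-B_\omega$, and both are supported on block $\omega$. As this holds for every $\omega$, the slice $T'_0$ is a completion, and its rank is at most $3K$.
\end{proof}

\subsection{Putting it all together}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Apply Lemmas~\ref{lem:sat}, \ref{lem:complete} and~\ref{lem:tensor} in turn. Since $|\Omega|=O(t^3)$, we have
\[
k=3K+2K|\Omega|=O(t^3K)\le\sqrt M\cdot2^{O(\sqrt{\log M})}.
\]
Every non-anchor block row or column has three free blocks against the second anchor triple. Hence the numbers of block rows and of block columns are at most $|\Omega|+3$, and each side of $T$ is at most $k$. Pad $T$ with zeros to format $k\times k\times k$.
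\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hard}]
We may assume that $\varepsilon<1$. A CNF formula of length $L$ converts to an equisatisfiable $3$-CNF formula with $O(L)$ clauses. By Theorem~\ref{thm:hard}, an algorithm as in item 1 would decide CNF-SAT in time $2^{L^{1-\varepsilon/2+o(1)}}$, contrary to SH.

A reconstruction algorithm gives a decision algorithm: run it for its allotted time, and check its output against the $k^3$ entries of $T$. This proves the first statement of item 2. For the second, pad $T$ with zeros until $n$ is about $2^{k^{2/(1+2\varepsilon)}}$, so that $k\le(\log n)^{1/2+\varepsilon}$. Time $\poly(n)$ is then $2^{O(k^{2/(1+2\varepsilon)})}$, which contradicts item 1.
\end{proof}

\appendix
\section{A hitting set for low-rank tensors}\label{app:hit}

The proof combines three known ideas: shifting to expose a monomial of low degree \cite{SV15}, hashing the variables \cite{FSS14}, and the rank extractor of \cite{GR08}.

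\begin{proof}[Proof of Lemma~\ref{lem:hit}]
Let $f=\sum_{i\le k}w_i\prod_j\ell_{i,j}$ be nonzero, with all $\ell_{i,j}\ne0$. We describe a point at which $f$ does not vanish, and then count the choices made.

\emph{Shifting.} Choose $\alpha\in\Theta$ such that the point $p$ with $p_j=(1,\alpha,\dots,\alpha^{n_j-1})$ has all $\ell_{i,j}(p_j)\ne0$. Rescale so that these values are $1$. Then
\[
F(y):=f(p+y)=\sum_iw_i\prod_j\bigl(1+\ell_{i,j}(y)\bigr).
\]
Take a monomial of least degree $h$ in $F$. Its variables lie in distinct parts $j_1,\dots,j_h$. Let $z_t$ be the vector of coefficients of its $t$-th variable in $\ell_{1,j_t},\dots,\ell_{k,j_t}$. For $0\le a,b\le h$, consider the matrix with entries
\[
\langle z_1*\dots*z_a,\ w*z_{b+1}*\dots*z_h\rangle.
\]
For $a\le b$ the entry is the coefficient in $F$ of a monomial of degree $h-(b-a)$. It is zero for $a<b$ and nonzero for $a=b$. The matrix thus has rank $h+1$. Its entries are inner products of vectors of length $k$, so $h<k$.

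\emph{Hashing.} The product of the differences $|j_s-j_t|$, $s<t$, is at most $d^{k^2}$. By Chebyshev's estimate, some prime $\pi=O(k^2\log2d)$ divides none of them. Let the $t$-th \emph{bucket} consist of the variables in the parts $j\equiv j_t\pmod\pi$, and set all other variables to zero. The terms of $F$ of degree exactly one in every bucket sum to
\[
F^\circ=\sum_iw_i\prod_{t=1}^hL_{i,t},\qquad L_{i,t}=\sum_{j\equiv j_t}\ell_{i,j}.
\]
This polynomial is nonzero, since it contains the chosen monomial.

\emph{Condensing.} Replace the $v$-th variable of the $t$-th bucket by $\sum_{s=1}^k\eta_{t,s}\beta^{sv}$, where the $\eta_{t,s}$ are new variables. Call the substitution $y(\eta)$. For each $t$, it is injective on $\spn_i\{L_{i,t}\}$ for all but $nk^2$ values of $\beta$. To see this, take a basis of the span whose elements have distinct last variables $v_1<\dots<v_r$. The coefficient of $\eta_{t,s}$ in the image of the $u$-th basis element has degree $sv_u$ in $\beta$. In the determinant of these coefficients, for $u,s\le r$, the diagonal term has strictly the largest degree. So the determinant is nonzero, and its degree is at most $nk^2$.

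Some $\beta\in\Theta$ therefore works for all $t$. A tensor product of injective maps is injective, so $F^\circ(y(\eta))\ne0$. The substitution preserves the degree in each bucket. Hence the degree-$h$ homogeneous component of $F(y(\eta))$ is a nonzero polynomial in at most $k^2$ variables. It is nonzero at some $\eta$ with at most $h$ nonzero coordinates, all taken from a fixed $k$-element subset of $\Theta$. For this $\eta$, the polynomial $\epsilon\mapsto f(p+\epsilon\,y(\eta))$ is nonzero and has degree at most $d$. So it is nonzero at some $\epsilon\in\Theta$.

Let $H$ consist of the points $p+\epsilon\,y(\eta)$ for all choices of $\alpha,\beta,\epsilon,h,\pi,\eta$ and the $h$ residues modulo $\pi$. Their number is $k^{O(k)}(\log2d)^k\poly(n)$. This is $k^{O(k)}\poly(n)$, because $(\ln2d)^k\le k!\cdot2d$. The bound on the bit length is clear from the formula for the points.
\end{proof}

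\end{document}
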